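\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Ppo}{\mathcal{P}^+_{1}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The truncated Laplacian in convex domains]{Principal eigenvalues and eigenfunctions of the truncated Laplacian in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any bounded convex domain, the principal Dirichlet eigenvalue of the operator $\lambda_N(D^2u)$ equals $(\pi/2R)^2$, where $R$ is the circumradius. This turns the reversed Faber-Krahn inequality into an identity and settles three conjectures of Parini, Rossi and Salort. A principal eigenfunction exists exactly when the circumcenter is an interior point, and it is then unique up to a factor. For all the truncated Laplacians $\Ppk$ we characterize the convex domains that have a principal eigenfunction, we find its critical H\"older exponent, and we show that every rectangle has one.
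\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\Omega\subset\RN$ be a bounded convex domain and let $\lambda_1(X)\leq\dots\leq\lambda_N(X)$ be the eigenvalues of a symmetric matrix $X$. In \cite{BGI2} Birindelli, Galise and Ishii solved explicitly the problem
$$
\left\{\begin{array}{rl}
\lambda_N(D^2u)+\mu_1^+u=0,\quad u>0 & \text{in }\Omega\\
u=0 & \text{on }\partial\Omega
\end{array}\right.
$$
when $\Omega$ is a rectangle. They deduced that, for fixed volume, the cube has a larger principal eigenvalue $\mu_1^+$ than any other rectangle, and the ball a larger one than the cube. Our first result treats all convex domains.
\begin{quote}
\emph{If $\ol B_R(c)$ is the smallest ball containing $\Omega$, then $\mu_1^+=\left(\frac{\pi}{2R}\right)^2$. An eigenfunction exists {\bf if and only if} $c\in\Omega$, and it is unique up to a factor.}
\end{quote}
For instance, a triangle has an eigenfunction if and only if it is acute.

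The operator above is the first of the \emph{truncated Laplacians}
$$
\Ppk(D^2u)=\lambda_{N-k+1}(D^2u)+\dots+\lambda_N(D^2u),\qquad 1\leq k\leq N.
$$
These arise in Riemannian geometry \cite{Sha,Wu}, in mean curvature flow of higher codimension \cite{AS} and in the theory of Harvey and Lawson \cite{HL}. In the spirit of \cite{BNV}, their principal eigenvalue was defined in \cite{BGI1} as
$$
\mu_k^+(\Omega)=\sup\{\mu\in\R\,:\,\exists\,\phi>0\text{ in }\Omega,\ \Ppk(D^2\phi)+\mu\phi\leq0\},
$$
in the viscosity sense. A \emph{principal eigenfunction} is a function $u\in C(\ol\Omega)$, positive in $\Omega$ and zero on $\partial\Omega$, that solves $\Ppk(D^2u)+\mu_k^+(\Omega)u=0$ in $\Omega$. The paper \cite{BGI2} raises three questions: how the shape of $\Omega$ affects $\mu_1^+$, how much convexity an eigenfunction requires, and what happens in rectangles when $k>1$. We take them in turn.

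\medskip
As to the first, the reversed Faber-Krahn inequality for convex domains was proved by Parini, Rossi and Salort \cite{PRS}, who obtained
\begin{equation}\label{PRS}
\frac{N+1}{2N}\,\frac{\pi^2}{(\diam\Omega)^2}\leq\mu_1^+(\Omega)\leq\frac{\pi^2}{(\diam\Omega)^2}.
\end{equation}
Their lower bound comes from comparison with a circumscribed ball, and they found the value of $\mu_1^+$ when $\diam\Omega=2R$. They conjectured that, in the plane, $\mu_1^+$ has a minimizer for fixed diameter, that the Reuleaux triangle is one, and that for fixed perimeter the infimum is not attained and is approached by collapsing rectangles. Theorem \ref{formula} shows that comparison with the smallest ball is always exact. The three conjectures follow, together with all the equality cases in \eqref{PRS} in every dimension.

\medskip
As to the second, for $k=1$ eigenfunctions were known in uniformly convex domains \cite{BGI1}, in rectangles \cite{BGI2} and in strictly convex domains \cite{BGI3}. The general convex case is stated as an open problem in \cite{PRS}. We answer it for every $k$. Call \emph{face} the intersection $F$ of $\ol\Omega$ with a supporting hyperplane. Let $\mu_k^+(F)$ be the eigenvalue of the relative interior of $F$ in its affine hull, with $\mu_k^+(F)=+\infty$ if $\dim F<k$. Theorem \ref{criterion} says the following.
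\begin{quote}
\emph{$\Ppk$ has a principal eigenfunction in $\Omega$ {\bf if and only if} $\mu_k^+(F)>\mu_k^+(\Omega)$ for every face $F$. The supremum of its H\"older exponents in $\ol\Omega$ is $1-\mu_k^+(\Omega)/\min_F\mu_k^+(F)$.}
\end{quote}
It was pointed out in \cite{BGI1} that for $k\geq2$ the missing ingredient, in uniformly convex domains, was a regularity estimate. Interior Lipschitz regularity for the truncated Laplacians has now been obtained in the preprint \cite{Lip}. We include a short proof of the estimate that we need, and claim no novelty for it. Our contribution concerns the flat parts of the boundary, which decide whether an eigenfunction exists.

\medskip
As to the third, it is shown in \cite{BGI2} that for $2\leq k\leq N-1$ the cube has no eigenfunction of the form $\prod_if(x_i)$, and existence in rectangles is left open. In Theorem \ref{rectangles} we prove that all rectangles satisfy the criterion above, for all $k$. In the range $2\leq k\leq N-1$ we obtain neither a closed formula for $\mu_k^+$ nor the uniqueness of the eigenfunction. No Faber-Krahn inequality holds in that range, in either direction (Remark \ref{limits}).

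\medskip
Section \ref{prel} collects the tools. The formula for $\mu_1^+$ is proved in Section \ref{eigenvalue} and the criterion in Section \ref{efs}. In Section \ref{appl} we apply the criterion to the case $k=1$ and to rectangles.

\section{Preliminaries}\label{prel}

Unless otherwise stated, $\Omega$ is a bounded convex domain. We allow $k=N$, because some results will be applied in subspaces. Recall that
$$
\Ppk(X)=\max_{A\in\mathcal A}\tr(AX),\qquad\mathcal A=\{A\in\mathbb S^N\,:\,0\leq A\leq I,\ \tr A=k\},
$$
and that the maximum is attained at an orthogonal projection of rank $k$. In particular $\Ppk$ is subadditive. A \emph{$\mu$-supersolution} (\emph{$\mu$-subsolution}) is a viscosity supersolution (subsolution) of $\Ppk(D^2u)+\mu u=0$. One has $0<\mu_k^+(\Omega)<+\infty$, see \cite{BGI1}.

If $\ell>0$ is affine, $\phi>0$ is smooth and $b=\ell^\gamma\phi^{1-\gamma}$, a direct computation gives
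\begin{equation}\label{product}
\frac{D^2b}{b}=(1-\gamma)\frac{D^2\phi}{\phi}-\gamma(1-\gamma)\,q\otimes q,\qquad q=\frac{D\ell}{\ell}-\frac{D\phi}{\phi}.
\end{equation}

\begin{lemma}\label{mollify}
Let $\mu\geq0$ and let $u\geq0$ be a $\mu$-supersolution in an open set. Then $u$ is superharmonic, and $\tr(AD^2u)+\mu u\leq0$ in distributions for every $A\in\mathcal A$. The mollifications of $u$ are $\mu$-supersolutions. If $u$ is continuous, so are its restrictions to affine subspaces of dimension at least $k$.
\end{lemma}

\begin{proof}
Viscosity supersolutions of the Laplace equation are superharmonic, hence locally integrable and supersolutions in distributions. This applies to $u$, since $\frac kNI\in\mathcal A$. If $A\in\mathcal A$ is positive definite it also applies, after a linear change of variables, to $u(x)e^{\sqrt\mu s}$ and the operator $\tr(AD_x^2)+\partial_s^2$. Such matrices are dense in $\mathcal A$, so the distributional inequalities follow. They are preserved by convolution. The last assertion is clear for smooth functions and passes to locally uniform limits.
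\end{proof}

For a \emph{compact} set $K$ we define, as in \cite{BCPR},
$$
\mu_k^+(K)=\sup\{\mu\,:\,\text{there is a smooth positive $\mu$-supersolution near }K\}.
$$
This quantity is nonincreasing with respect to inclusion. By (i) and (ii) below, for a face it agrees with the number used in the introduction.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(i)]
\item $\mu_k^+(\Omega)=\mu_k^+(\ol\Omega)$.
\item Let $K$ lie in an affine subspace $V$. If $\dim V<k$ then $\mu_k^+(K)=+\infty$. Otherwise $\mu_k^+(K)$ has the same value in $V$ as in $\RN$.
\item Let $G$ be bounded and open, $\mu<\mu_k^+(\ol G)$ and $f\in C(G)$. Let $u\in USC(\ol G)$ and $v\in LSC(\ol G)$ be a subsolution and a supersolution of $\Ppk(D^2u)+\mu u=f$ in $G$. If $u\leq v$ on $\partial G$, then $u\leq v$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Assume $0\in\Omega$. If $\phi$ is a positive $\mu$-supersolution in $\Omega$ and $0<\theta<1$, a mollification of $\phi(\theta x)$ is a positive $\theta^2\mu$-supersolution near $\ol\Omega$. The other inequality is trivial.

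(ii) Write $V=\{x''=0\}$, with $x=(x',x'')$. Let $\dim V\geq k$. Smooth supersolutions can be restricted to $V$. Conversely, if $\phi(x')$ is a smooth positive $\mu$-supersolution near $K$ in $V$, the Hessian of $\phi(x')e^{-M|x''|^2}$ on $K$ is $D^2\phi\oplus(-2M\phi I)$. For $M$ large and any $\mu'<\mu$, this function is therefore a $\mu'$-supersolution near $K$. If $\dim V<k$, take $\phi=1$ and let $M\to\infty$.

(iii) By subadditivity and the usual doubling of variables \cite[Theorem 3.2]{CIL}, $u-v$ is a $\mu$-subsolution. Let $\phi$ be a smooth positive $\mu'$-supersolution near $\ol G$, with $\mu'>\mu$. If $t=\max(u-v)/\phi$ were positive, $t\phi$ would touch $u-v$ from above at an interior point. There we would have $0\leq\Ppk(D^2\phi)+\mu\phi<0$.
\end{proof}

In particular $\mu_k^+(\Omega)$ is the only number $\mu$ for which the Dirichlet problem can have a positive solution.

Next comes the interior estimate, for which see also \cite{Lip}. The proof uses the method of Ishii and Lions \cite{IL}.

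\begin{lemma}\label{lipschitz}
If $u\in C(\ol B_r(x_0))$ satisfies $-M\leq\Ppk(D^2u)\leq M$ in the viscosity sense, then
$$
|u(x)-u(x_0)|\leq C_k\left(r^{-1}\|u\|_\infty+rM\right)|x-x_0|\qquad\text{in }B_r(x_0).
$$
\end{lemma}

\begin{proof}
We may assume $x_0=0$, $r=1$ and $\|u\|_\infty+M\leq1$. Let $\omega(s)=s-\frac13s^{3/2}$ for $s\in[0,2]$. It suffices to show that, for some $L=L(k)$,
$$
u(x)-u(y)-L\omega(|x-y|)-2|x|^2-2|y|^2\leq0\qquad\text{in }\ol B_1\times\ol B_1.
$$
Otherwise the maximum is attained at interior points $x\neq y$. Put $s=|x-y|$, $e=(x-y)/s$ and $Z=\omega''(s)\,e\otimes e+\frac{\omega'(s)}s(I-e\otimes e)$. By \cite[Theorem 3.2]{CIL} there are $X,Y\in\mathbb S^N$ with $\Ppk(X)\geq-1-4k$, $\Ppk(Y)\leq1+4k$ and
$$
\langle Xv,v\rangle-\langle Yw,w\rangle\leq L\langle Z(v-w),v-w\rangle+|v|^2+|w|^2\qquad\forall v,w\in\RN.
$$
Choose orthonormal $v_1,\dots,v_k$ with $\sum\langle Xv_i,v_i\rangle=\Ppk(X)$ and $\langle v_1,e\rangle\geq0$. Let $\tau=s^{1/4}/4$ and $n=(e+\tau v_1)/|e+\tau v_1|$. Since $1\leq|e+\tau v_1|\leq2$,
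$$
\langle n,v_1\rangle\geq\frac\tau2,\qquad\langle Zn,n\rangle\leq\frac14\Big(\omega''(s)+\frac{\tau^2}s\Big)\leq-\frac1{32\sqrt s}.
$$
The reflected vectors $w_i=v_i-2\langle v_i,n\rangle n$ are orthonormal. Hence
$$
-2-8k\leq\Ppk(X)-\Ppk(Y)\leq4L\langle Zn,n\rangle\sum_i\langle v_i,n\rangle^2+2k\leq-\frac L{512}+2k,
$$
which is false for $L$ large.
\end{proof}

The last lemma is needed only for rectangles.

\begin{lemma}\label{algebra}
Let $B\in\mathbb S^k$, $p\in\R^k$, $s\in\R$ and $b,\Lambda,\mu\geq0$, with $\tr B\geq-\mu$. Set
$$
M=\begin{pmatrix}B-b\,p\otimes p&sp\\ sp^{\mathsf T}&-\Lambda\end{pmatrix}\in\mathbb S^{k+1},\qquad\Theta=\Lambda+b|p|^2.
$$
If $k\Theta\leq\mu$ or $s^2\geq kb\Theta$, then $\Ppk(M)\geq-\mu$.
\end{lemma}

\begin{proof}
Decreasing $B$, we may assume $\tr B=-\mu$. Then $\Ppk(M)=-\mu-\Theta-\lambda_1(M)$. If the conclusion fails, $M+\Theta I$ is positive definite. It follows that $B>-\Theta I$, so $k\Theta>\mu$ and $B\leq(k-1)\Theta I$. Moreover the last diagonal entry $b|p|^2$ is positive. The minor corresponding to $e=p/|p|$ and to the last coordinate gives
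$$
s^2|p|^2<(\langle Be,e\rangle+\Lambda)\,b|p|^2\leq kb\Theta|p|^2.
$$
Thus both alternatives fail.
\end{proof}

\section{The principal eigenvalue of $\Ppo$}\label{eigenvalue}

\subsection{Circumradius}
A compact set $K$ lies in a unique smallest closed ball, whose radius and center we denote by $R(K)$ and $c(K)$. We write $R(\Omega)$ and $c(\Omega)$ when $K=\ol\Omega$. The center belongs to the convex hull of the contact points; otherwise we could separate it from them and shrink the ball. By Carath\'eodory's theorem there are $z_0,\dots,z_n\in K$, with $n\leq N$, and weights $p_i>0$ such that
\begin{equation}\label{balance}
|z_i-c(K)|=R(K),\qquad\sum p_i=1,\qquad\sum p_iz_i=c(K).
\end{equation}

\begin{theorem}\label{formula}
For every bounded convex domain $\Omega$,
\begin{equation}\label{main}
\mu_1^+(\Omega)=\left(\frac{\pi}{2R(\Omega)}\right)^2.
\end{equation}
\end{theorem}

The upper bound in \eqref{PRS} is obtained from a single chord. We use instead all the segments $[c(\Omega),z_i]$ at once. In terms of martingale exit times (compare \cite{LR}), this amounts to running Walsh's Brownian motion \cite{W} on their union, but no probability is needed.

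\begin{proof}
Let $c(\Omega)=0$ and $R=R(\Omega)$. For $0<\kappa<\frac\pi{2R}$ the function $\cos(\kappa|x|)$ is smooth and positive near $\ol\Omega$. At $|x|=r$ its Hessian has the eigenvalues $-\kappa^2\cos\kappa r$ and $-\frac\kappa r\sin\kappa r\leq-\kappa^2\cos\kappa r$. Hence $\mu_1^+(\Omega)\geq(\frac\pi{2R})^2$.

Conversely, let $\phi$ be a smooth positive $\mu$-supersolution near $\ol\Omega$, so that $D^2\phi\leq-\mu\phi I$. With $z_i$, $p_i$ as in \eqref{balance}, set
$$
g(r)=\sum_ip_i\,\phi(rz_i/R),\qquad0\leq r\leq R.
$$
Then $g>0$, $g''+\mu g\leq0$ and $g'(0)=\frac1R\langle D\phi(0),\sum p_iz_i\rangle=0$. For $\kappa=\frac\pi{2R}$, integration by parts gives
$$
0<\kappa g(R)=\int_0^R(g''+\kappa^2g)\cos\kappa r\,dr\leq(\kappa^2-\mu)\int_0^Rg\cos\kappa r\,dr.
$$
So $\mu<\kappa^2$, and Lemma \ref{basic}(i) concludes the proof.
\end{proof}

\subsection{Reversed Faber-Krahn inequality and extremal domains}
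For $\Omega=\prod_i(-a_i,a_i)$ we have $R^2=\sum a_i^2$, and \eqref{main} is the formula of \cite{BGI2}. In general it has the following consequences.

\begin{corollary}\label{shapes}
Let $N\geq2$, and let $R$ and $c$ be the circumradius and the circumcenter of $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $\Omega^*$ is the ball centered at $c$ with $|\Omega^*|=|\Omega|$, then
$$
\frac{\mu_1^+(\Omega^*)}{\mu_1^+(\Omega)}=\left(1+\frac{|B_R(c)\setminus\Omega|}{|\Omega|}\right)^{2/N}\geq\left(1+\frac{|\Omega\triangle\Omega^*|}{2|\Omega|}\right)^{2/N}.
$$
\item The upper bound in \eqref{PRS} is attained if and only if $\Omega$ lies in a ball of the same diameter. The lower bound is attained if and only if $\ol\Omega$ contains a regular $N$-simplex with edge $\diam\Omega$. In particular the Reuleaux triangle and the equilateral triangle minimize $\mu_1^+$ among planar convex domains of given diameter.
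\item If $N=2$ and $\Omega$ has perimeter $P$, then $\mu_1^+(\Omega)>4\pi^2/P^2$. This value is the limit along collapsing rectangles of perimeter $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
The identity in (i) is \eqref{main}. The inequality holds because $\Omega^*\subset B_R(c)$ and $|\Omega\triangle\Omega^*|=2|\Omega^*\setminus\Omega|$.

The first statement of (ii) is immediate. The second is the equality case of Jung's theorem \cite{J}. Indeed, by \eqref{balance},
$$
2R^2=\sum_{i\neq j}p_ip_j|z_i-z_j|^2\leq\Big(1-\sum p_i^2\Big)(\diam\Omega)^2\leq\frac N{N+1}(\diam\Omega)^2.
$$
Equality forces $n=N$ and $|z_i-z_j|=\diam\Omega$ for $i\neq j$. Conversely, the circumradius of such a simplex already gives equality.

For (iii), let $a,b$ divide $\partial\Omega$ into two arcs of length $P/2$. For $x\in\partial\Omega$,
$$
|2x-a-b|\leq|x-a|+|x-b|\leq P/2.
$$
If both were equalities, an arc through $x$ would lie on a line. Then $|a-b|=P/2$ and both arcs would be $[a,b]$, which is impossible. Hence $R<P/4$. Along collapsing rectangles $R\to P/4$.
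\end{proof}

\begin{remark}\label{limits}
The reversed Faber-Krahn inequality fails without convexity. For $0<\ep<1$, the planar spiral
$$
\{re^{i\theta}\,:\,0<\theta<2/\ep,\ 1+\ep\theta<r^2<1+\ep(\theta+1)\}
$$
is simply connected and has area $1$. In it $\phi=1+\ep(\theta+1)-r^2$ satisfies $0<\phi<\ep$ and $D^2\phi\leq(\ep-2)I$, so $\mu_1^+\geq1/\ep$.

It also fails for $2\leq k\leq N-1$, even among rectangles of volume $1$. In $(-L,L)^{k-1}\times(-\ep,\ep)^{N-k+1}$ the function $N\ep^2-\sum_{i\geq k}x_i^2$ gives $\mu_k^+\geq2/(N\ep^2)$. In $(-L,L)^k\times(-\ep,\ep)^{N-k}$, Lemma \ref{basic} gives $\mu_k^+\leq k(\frac\pi{2L})^2$. So the supremum is $+\infty$ and the infimum is $0$.
\end{remark}

\section{Existence and H\"older continuity of eigenfunctions}\label{efs}

For a unit vector $e$ let
$$
\ell_e(x)=\max_{y\in\ol\Omega}\langle y-x,e\rangle,\qquad F_e=\ol\Omega\cap\{\ell_e=0\}.
$$
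The sets $F_e$ are the faces, and $d(x)=\min_e\ell_e(x)$ is the distance from $x\in\ol\Omega$ to $\partial\Omega$. By compactness,
\begin{equation}\label{caps}
\begin{gathered}
\text{every neighborhood of $F_{e_0}$ contains $\ol\Omega\cap\{\ell_e\leq\delta\}$}\\
\text{for all $\delta$ small and all $e$ close to $e_0$.}
\end{gathered}
\end{equation}
Hence $e\mapsto\mu_k^+(F_e)\in(0,+\infty]$ is lower semicontinuous, and we may define
$$
\gamma_k(\Omega)=1-\frac{\mu_k^+(\Omega)}{\min_e\mu_k^+(F_e)}\in[0,1].
$$

\begin{theorem}\label{criterion}
Let $\Omega$ be a bounded convex domain and $1\leq k\leq N$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Ppk$ has a principal eigenfunction in $\Omega$;
\item $\mu_k^+(\partial\Omega)>\mu_k^+(\Omega)$;
\item $\mu_k^+(F)>\mu_k^+(\Omega)$ for every face $F$, that is, $\gamma_k(\Omega)>0$.
\end{enumerate}
In this case every principal eigenfunction belongs to $C^{0,\gamma}(\ol\Omega)$ for all $0<\gamma<\gamma_k(\Omega)$, and for no $\gamma\in(\gamma_k(\Omega),1]$.
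\end{theorem}

Condition (b) is reminiscent of Persson's description \cite{P} of the bottom of the essential spectrum. Condition (c) holds, with $\gamma_k(\Omega)=1$, whenever all the faces have dimension less than $k$. It fails in a half ball for every $k\leq N-1$. Indeed, by \cite[Section 1]{BGI2} the eigenvalue of a ball of given radius is the same in all dimensions $m\geq k$, so the ball, the half ball and its flat face have the same eigenvalue. We make no claim about the exponent $\gamma=\gamma_k(\Omega)$.

That (b) implies (c) is clear by monotonicity. The other assertions are proved in the next three subsections.

\subsection{Construction of the eigenfunction}
Assume (c). Fix $0<\gamma<\gamma_k(\Omega)$ and choose $\nu<\min_e\mu_k^+(F_e)$ such that
$$
\sigma:=(1-\gamma)\nu-\mu_k^+(\Omega)>0.
$$
By \eqref{caps} and the compactness of the sphere, there are $\delta>0$ and a finite family of smooth functions with the following property. For each $e$, some member $\phi_e\geq1$ of the family is a $\nu$-supersolution near the cap $K_e=\ol\Omega\cap\{\ell_e\leq\delta\}$. Let $b_e=\ell_e^\gamma\phi_e^{1-\gamma}$. By \eqref{product}, for $0\leq\mu\leq\mu_k^+(\Omega)$,
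\begin{equation}\label{barrier}
\Ppk(D^2b_e)+\mu b_e\leq-\sigma b_e\leq-\sigma d^\gamma\qquad\text{in }\Omega\cap\{\ell_e<\delta\}.
\end{equation}

We first derive an a priori estimate. Let $0\leq\mu\leq\mu_k^+(\Omega)$ and let $u\in C(\ol\Omega)$ solve
\begin{equation}\label{approx}
\Ppk(D^2u)+\mu u=-\theta d^\gamma\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
with $0\leq u\leq M$ and $0\leq\theta\leq M$. We claim that, with $C$ independent of $u$, $\mu$, $\theta$ and $M$,
\begin{equation}\label{apriori}
u\leq CMd^\gamma,\qquad|u(x)-u(y)|\leq CM|x-y|^\gamma\quad\text{in }\ol\Omega.
\end{equation}
Since $\mu_k^+(K_e)\geq\nu>\mu$, Lemma \ref{basic}(iii) and \eqref{barrier} give $u\leq M(\delta^{-\gamma}+\sigma^{-1})b_e$ in $K_e$. This proves the first inequality where $d\leq\delta$, and elsewhere it is trivial. If $|x-y|<d(x)/2$, Lemma \ref{lipschitz} in $B_{d(x)/2}(x)$ now yields
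$$
|u(x)-u(y)|\leq CMd(x)^{\gamma-1}|x-y|\leq CM|x-y|^\gamma.
$$
Otherwise $d(x),d(y)\leq3|x-y|$ and the first inequality suffices. So \eqref{apriori} holds. Taking $\theta=0$, we see that every principal eigenfunction is in $C^{0,\gamma}(\ol\Omega)$.

Now let $0<\mu<\mu_k^+(\Omega)$ and $\theta=1$. By Lemma \ref{basic}(i) there is a smooth $\phi>0$ near $\ol\Omega$ with $\Ppk(D^2\phi)+\mu\phi\leq-d^\gamma$ in $\Omega$. Take $T\geq1/\sigma$ with $T\delta^\gamma>\max_{\ol\Omega}\phi$, and set $v_e=\min\{\phi,Tb_e\}$ in $K_e$ and $v_e=\phi$ in $\ol\Omega\setminus K_e$. The $v_e$ are equicontinuous nonnegative supersolutions of the equation in \eqref{approx}. Thus $\inf_ev_e$ is a continuous supersolution, and it vanishes on $\partial\Omega$. Since $0$ is a subsolution and comparison holds, Perron's method \cite[Section 4]{CIL} provides a solution $u_\mu\geq0$ of \eqref{approx}. It is positive in $\Omega$, because at an interior zero the test function $0$ would give $0\leq-d^\gamma$.

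Let $M_\mu=1+\max u_\mu$. By \eqref{apriori}, $u_\mu$ is a $\big(\mu+\frac1{CM_\mu}\big)$-supersolution, and so
$$
\mu+\frac1{CM_\mu}\leq\mu_k^+(\Omega).
$$
Hence $M_\mu\to\infty$ as $\mu\uparrow\mu_k^+(\Omega)$. By \eqref{apriori} again, a subsequence of $u_\mu/M_\mu$ converges uniformly to some $u\geq0$ with $\max u=1$. This function solves \eqref{approx} with $\theta=0$ and $\mu=\mu_k^+(\Omega)$. Being superharmonic, it is positive in $\Omega$. This proves (a).

\subsection{Necessity of the condition}
We prove that (a) implies (b). Let $u$ be a principal eigenfunction and $\mu=\mu_k^+(\Omega)$. We shall take a geometric mean of many slightly moved copies of $u$. Shrinking by a factor $1-h$ costs $O(h)$ in the eigenvalue, while averaging gains the variance of the logarithmic gradients. Summed over all scales, the gain prevails at the points where $u$ vanishes.

Write $|q|_A^2=\langle Aq,q\rangle$ and
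$$
Q_A[w]=\tr(AD^2w)-|Dw|_A^2.
$$
This expression is concave in $w$, and $\tr(AD^2e^{-w})=-e^{-w}Q_A[w]$. By Lemma \ref{lipschitz}, $w=-\log u$ is locally Lipschitz. Testing the inequality of Lemma \ref{mollify} with $\eta/u$, where $0\leq\eta\in C_c^\infty(\Omega)$, we get $Q_A[w]\geq\mu$ in distributions for all $A\in\mathcal A$.

After a translation and a dilation, $B_{5\delta}\subset\Omega\subset B_1$ for some $\delta>0$. Let $\mathcal E$ be the finite set consisting of the matrices $0$, $I$ and $e_i\otimes e_j-e_j\otimes e_i$, $i<j$. Lagrange's identity reads
\begin{equation}\label{lagrange}
\sum_{E\in\mathcal E}\langle q,E\xi\rangle^2=|q|^2|\xi|^2.
\end{equation}
For $0<h\leq\frac12$ let $S_E=(1-h)\exp(\delta hE/2)$. This is an orthogonal matrix multiplied by a factor at least $1-h$, and $\|S_E-S_0\|\leq\delta h$. Fix a smooth probability density $\rho$, supported in $B_{3\delta}$ and positive on $\ol B_{2\delta}$, and define
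$$
v_h(x)=\frac1{\#\mathcal E}\sum_{E\in\mathcal E}\int w(S_Ex+hz)\rho(z)\,dz.
$$
By convexity $B_{5\delta h}((1-h)x)\subset\Omega$ for $x\in\ol\Omega$. So $v_h$ is defined near $\ol\Omega$, and it is smooth in $(x,h)$. Since $\mathcal A$ is invariant under rotations, each function $x\mapsto w(S_Ex+hz)$ satisfies $Q_A\geq(1-2h)\mu$. Averaging, we obtain
\begin{equation}\label{variance}
Q_A[v_h](x)\geq(1-2h)\mu+\frac1{\#\mathcal E}\sum_E\int\left|S_E^{\mathsf T}Dw(S_Ex+hz)-Dv_h(x)\right|_A^2\rho(z)\,dz.
\end{equation}
This holds in distributions, hence at every $x\in\ol\Omega$, because both sides are continuous.

Let $A$ be a projection of rank $k$ and $\xi$ a unit vector in its range. In each integral substitute $S_Ex+hz=(1-h)x+h\zeta$ and keep only $\zeta\in B_\delta$. There $|z|\leq2\delta$, so $\rho(z)$ is bounded below, and the vector $q=Dw((1-h)x+h\zeta)$ no longer depends on $E$. Since $S_E-S_0=\frac{\delta h}2E+O(h^2)$, identity \eqref{lagrange} gives
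$$
\sum_E\left|S_E^{\mathsf T}q-Dv_h(x)\right|_A^2\geq\frac12\max_E\langle q,(S_E-S_0)\xi\rangle^2\geq c\,h^2|q|^2
$$
for $h\leq h_0$. Here and below $c,h_0>0$ depend only on $N$, $\delta$ and $\rho$. Thus \eqref{variance} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{gain}
Q_A[v_h](x)\geq\mu-2\mu h+c\,\Gamma(x,h)^2,
\end{equation}
where
$$
\Gamma(x,h)=h\int_{B_\delta}|Dw((1-h)x+h\zeta)|\,d\zeta.
$$

The function $g(x,h)=\int_{B_\delta}w((1-h)x+h\zeta)\,d\zeta$ satisfies $|\partial_hg|\leq2\Gamma/h$. Therefore
$$
|g(x,\ep)-g(x,h_0)|^2\leq4\left(\int_\ep^{h_0}\Gamma\,\frac{dh}h\right)^2\leq8\sqrt{h_0}\int_\ep^{h_0}\Gamma^2h^{-3/2}\,dh.
$$
As $\ep\to0$ the left side tends to $+\infty$ uniformly for $x\in\partial\Omega$, since $u\in C(\ol\Omega)$ vanishes there. Finally set
$$
v=\frac1Z\int_\ep^{h_0}v_h\,h^{-3/2}\,dh,\qquad Z=\int_\ep^{h_0}h^{-3/2}\,dh.
$$
By concavity and \eqref{gain}, if $\ep$ is small then on $\partial\Omega$
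$$
Q_A[v]\geq\mu+\frac1Z\left(c\int_\ep^{h_0}\Gamma^2h^{-3/2}\,dh-4\mu\sqrt{h_0}\right)\geq\mu+\frac2Z
$$
for all projections $A$ of rank $k$. Hence $e^{-v}$ is a smooth positive $(\mu+\frac1Z)$-supersolution near $\partial\Omega$, and (b) follows.

\subsection{Optimality of the exponent}
Let $u\in C^{0,\gamma}(\ol\Omega)$ be a principal eigenfunction, let $\mu=\mu_k^+(\Omega)$, and let $F$ be a face of dimension $m\geq k$. We must show that
\begin{equation}\label{sharp}
\mu\leq(1-\gamma)\,\mu_k^+(F).
\end{equation}
Restrict $u$ to the affine hull of $F$ and of one point of $\Omega$. Use there orthonormal coordinates $(x,t)\in\R^m\times\R$, with $t=0$ on $F$ and $t>0$ at that point. Let $G\subset\R^m$ be a strictly convex domain compactly contained in the relative interior of $F$. Its faces are points, so it has a principal eigenfunction $\phi$. By convexity, $(\ol G+\ol B_{2r})\times(0,2t_0]\subset\Omega$ for some $r,t_0>0$.

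Let $\rho$ be a mollifier in $\R^m$, positive in $B_r$ and zero outside, and let $\eta$ be a mollifier supported in $(1,2)$. For small $\ep>0$, by Lemma \ref{mollify},
$$
U_\ep(x,t)=\iint u(x-y,t+\ep\tau)\rho(y)\eta(\tau)\,dy\,d\tau
$$
is a smooth positive $\mu$-supersolution near $\ol G\times[0,t_0]$, and $U_\ep\leq C(t+\ep)^\gamma$. By the same lemma $u(\cdot,t)$ is superharmonic, so its mean over $B_r(x)$ is at most its mean over $B_{r/2}(x)$. Consequently
\begin{equation}\label{tangential}
|D_xU_\ep|+\|D_x^2U_\ep\|\leq CU_\ep,
\end{equation}
with $C$ independent of $\ep$.

Fix $0<a<\gamma$. Let $M_\ep$ be the maximum of $t^a\phi(x)^{1-a}/U_\ep$ in $\ol G\times[0,t_0]$, attained at $(x_\ep,t_\ep)$. Choosing $t=\ep$ shows that $M_\ep\to\infty$. Hence $x_\ep\in G$ and $0<t_\ep\to0$. In particular $t\,\partial_tU_\ep=aU_\ep$ at this point. Set
$$
\zeta=\frac{D_xU_\ep}{(1-a)U_\ep}(x_\ep,t_\ep),\qquad\ell(x)=t_\ep\big(1+\langle\zeta,x-x_\ep\rangle\big),\qquad V(x)=U_\ep(x,\ell(x)).
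$$
By \eqref{tangential}, $|\zeta|\leq C$. The function $\varphi$ defined near $x_\ep$ by $M_\ep V=\ell^a\varphi^{1-a}$ touches $\phi$ from above at $x_\ep$. There $DV/V=D\ell/\ell=\zeta$, hence also $D\varphi/\varphi=\zeta$, and \eqref{product} gives
\begin{equation}\label{below}
\Ppk(D^2V)\geq-(1-a)\,\mu_k^+(G)\,V\qquad\text{at }x_\ep.
\end{equation}

Choose an orthonormal basis $v_1,\dots,v_k$ of a $k$-plane realizing $\Ppk(D^2V(x_\ep))$, with $v_2,\dots,v_k$ orthogonal to $\zeta$. Let $s=t_\ep\langle\zeta,v_1\rangle$ and
$$
\Sigma=\sum_{i\geq2}\langle D^2Vv_i,v_i\rangle=\sum_{i\geq2}\langle D_x^2U_\ep v_i,v_i\rangle.
$$
Then $|\Sigma|\leq CV$ by \eqref{tangential}. The vectors $(v_1,s)/\sqrt{1+s^2},(v_2,0),\dots,(v_k,0)$ are orthonormal, so the inequality for $U_\ep$ gives
$$
\frac{\langle D^2Vv_1,v_1\rangle}{1+s^2}+\Sigma\leq-\mu V.
$$
Hence $\Ppk(D^2V)\leq(-\mu+Ct_\ep^2)V$ at $x_\ep$. Comparing with \eqref{below} and letting $\ep\to0$, we find $\mu\leq(1-a)\mu_k^+(G)$. For any $\theta<1$ we can choose $G$ containing a translate of $\theta F$, so that $\mu_k^+(G)\leq\theta^{-2}\mu_k^+(F)$. Letting $\theta\to1$ and $a\to\gamma$ proves \eqref{sharp} and completes the proof of Theorem \ref{criterion}.\qed

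\section{Applications}\label{appl}

\subsection{Eigenfunctions of $\Ppo$}
For $k=1$ all the quantities in Theorem \ref{criterion} are explicit.

\begin{theorem}\label{one}
The operator $\Ppo$ has a principal eigenfunction in a bounded convex domain $\Omega$ if and only if $c(\Omega)\in\Omega$. The eigenfunction is unique up to a positive factor, and the supremum of its H\"older exponents in $\ol\Omega$ is
$$
\gamma_1(\Omega)=1-\frac{\max_FR(F)^2}{R(\Omega)^2}.
$$
\end{theorem}

\begin{proof}
The value of $\gamma_1(\Omega)$ follows from Theorem \ref{formula}, applied to $\Omega$ and to its faces. If $R(F)=R(\Omega)$ for some face $F$, the uniqueness of the smallest ball gives $c(\Omega)=c(F)\in F\subset\partial\Omega$. Conversely, let $c(\Omega)$ belong to a face $F$. Then $F$ contains all the points $z_i$ of \eqref{balance}, taken for $K=\ol\Omega$. Since $\sum p_i|z_i-y|^2\geq R(\Omega)^2$ for every $y$, we get $R(F)=R(\Omega)$. By Theorem \ref{criterion}, only uniqueness remains to be proved.

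Normalize $c(\Omega)=0$ and $R(\Omega)=\frac\pi2$, so that $\mu_1^+(\Omega)=1$. We claim that for $0<r_0<\frac\pi2$ the annulus $K=\{r_0\leq|x|\leq\frac\pi2\}$ has $\mu_1^+(K)>1$. At $|x|=r$ the Hessian of $\psi=\cos(\kappa(|x|-\delta))$ has the eigenvalues
$$
-\kappa^2\psi\qquad\text{and}\qquad-\frac\kappa r\sin(\kappa(r-\delta)).
$$
For $(\kappa,\delta)=(1,0)$ the second is strictly smaller than the first on $K$, and this persists for nearby parameters. Take $\delta>0$ small, and then $\kappa>1$ so close to $1$ that $\psi>0$ on $K$. Then $\psi$ is a positive $\kappa^2$-supersolution near $K$, which proves the claim.

Let $u,v$ be principal eigenfunctions with $u(0)=v(0)$, and let $\ep>0$. By continuity $u\leq(1+\ep)v$ in some ball $\ol B_{r_0}\subset\Omega$. By the claim and Lemma \ref{basic}(iii), the same holds in $\Omega\setminus\ol B_{r_0}$. Hence $u\leq v$, and by symmetry $u=v$.
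\end{proof}

The condition $c(\Omega)\in\Omega$ holds for all centrally symmetric convex domains. It also holds for all convex domains of class $C^1$: if $c(\Omega)\in\partial\Omega$, there are two distinct supporting hyperplanes at $z_0$, one through $c(\Omega)$ and one tangent to the circumscribed ball.

\begin{remark}
Let $\Omega$ be a convex polygon with vertices on the circle $\partial B_R(0)$, and suppose $0\in\Omega$. Then the eigenfunction can be written down. In suitable coordinates, the triangle spanned by $0$ and one side is $\{0\leq x_1\leq a,\ |x_2|\leq bx_1/a\}$, with $a^2+b^2=R^2$. In it set
$$
u(x)=\left(\cos\frac{\pi x_1}{2a}\right)^{a^2/R^2}\left(\cos\frac{\pi x_2}{2b}\right)^{b^2/R^2}.
$$
This is the eigenfunction of $(-a,a)\times(-b,b)$ found in \cite{BGI2}. On the radii to the vertices, $u$ and $Du$ agree with $\cos\frac{\pi|x|}{2R}$ and its gradient. The pieces therefore form a $C^{1,1}_{\rm loc}$ function that solves the equation almost everywhere, hence in the viscosity sense.

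For the equilateral triangle $u$ is not of class $C^4$ at $0$. Indeed the quartic term of $\log u$ would be a nonzero multiple of $x_1^4/a^2+x_2^4/b^2$, which is not invariant under the rotation by $2\pi/3$. So the interior smoothness of eigenfunctions, conjectured in \cite[Section 3]{PRS}, fails in general convex domains.
\end{remark}

\subsection{Rectangles}

\begin{theorem}\label{rectangles}
For every $1\leq k\leq N$ and every rectangle in $\RN$, the operator $\Ppk$ has a principal eigenfunction, which is H\"older continuous up to the boundary. The same holds in any Cartesian product of intervals and bounded strictly convex domains.
\end{theorem}

Each face of such a product $\Omega$ is contained in a set $K\times\{y\}$, where $K$ is the closure of the product of all factors but one. Moreover $\ol\Omega$ contains the product of $K$ with a segment. So condition (c) of Theorem \ref{criterion} is trivial for that face if $\mu_k^+(K)=+\infty$, and otherwise it follows from the next proposition.

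\begin{proposition}\label{prism}
If $K$ is compact and convex, $\mu_k^+(K)<+\infty$ and $L>0$, then
$$
\mu_k^+(K\times[-L,L])<\mu_k^+(K).
$$
\end{proposition}

\begin{proof}
Let $\mu=\mu_k^+(K)$. If a face of $K$, relative to its affine hull, has eigenvalue $\mu$, it suffices to prove the statement for that face. After finitely many such reductions, $K$ is the closure of a convex domain $\omega\subset\R^m$, $m\geq k$, which satisfies (c). Let $\phi$ be a principal eigenfunction of $\omega$ with $\max\phi=1$. By (b) and a cutoff, there are a smooth function $\chi>0$ near $K$ and $r_0\in(0,\frac14)$ such that
$$
\Ppk(D^2\chi)+\mu\chi\leq-1\qquad\text{where }\phi\leq3r_0.
$$
For small $\eta>0$ the function $\psi=\phi-\eta\chi$ is negative on $\partial\omega$ and positive somewhere. By subadditivity it satisfies, in the viscosity sense,
\begin{equation}\label{psi}
\Ppk(D^2\psi)+\mu\psi\geq\begin{cases}\eta&\text{where }\psi\leq2r_0,\\-C\eta&\text{everywhere in }\omega.\end{cases}
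\end{equation}
By Lemma \ref{lipschitz}, $\psi$ is Lipschitz near $\{\psi\geq r_0\}$, uniformly in $\eta$.

Let $\kappa=\frac\pi{2L}$ and fix $a\in(0,1)$ with $a\kappa^2\leq\frac\mu{8k}$. For $0<\beta\leq\frac16$ let
$$
g(t)=(\cos\kappa t)^a,\qquad H(r)=r-\beta(r-r_0)_+^3.
$$
On $(0,1]$ we have $0<H\leq1$, $\frac12\leq H'\leq1$ and $H-rH'\geq0$. On $[2r_0,1]$ we have $H-rH'\geq\beta r_0^3$. We claim that, for suitable $\beta$ and $\eta$, there is $\mu'<\mu$ such that
$$
U(x,t)=H(\psi(x))\,g(t)
$$
is a $\mu'$-subsolution in $G=\{\psi>0\}\times(-L,L)$. Since $U$ is positive in $G$ and zero on $\partial G$, Lemma \ref{basic}(iii) will then give $\mu_k^+(K\times[-L,L])\leq\mu_k^+(\ol G)\leq\mu'$.

Let $\Phi\in C^2$ touch $U$ from above at $(x_0,t_0)\in G$. Write $\Phi=H(\varphi)g$, so that $\varphi(x,t)$ touches $\psi(x)$ from above. At the contact point $\varphi_t=0$ and $\varphi_{tt}\geq0$. Adding $\ep(t-t_0)^2$ to $\varphi$ and letting $\ep\to0$ at the end, we may assume $\varphi_{tt}>0$. Restrict $\varphi$ to the hyperplane $t=t_0-\langle D_x\varphi_t,x-x_0\rangle/\varphi_{tt}$, all derivatives being taken at $(x_0,t_0)$. We obtain a test function for $\psi$ with gradient $D_x\varphi$ and Hessian
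$$
X=D_x^2\varphi-\frac{D_x\varphi_t\otimes D_x\varphi_t}{\varphi_{tt}}.
$$
Moreover $D^2\varphi\geq X\oplus0$. Therefore, with $H$ evaluated at $\psi(x_0)$,
\begin{equation}\label{block}
\frac{D^2\Phi}\Phi\geq\begin{pmatrix}B-b\,p\otimes p&sp\\ sp^{\mathsf T}&-\Lambda\end{pmatrix},
\end{equation}
where
\begin{gather*}
B=\frac{H'}HX,\qquad p=\frac{H'}HD_x\varphi,\qquad b=-\frac{HH''}{(H')^2},\\
s=\frac{g'}g,\qquad\Lambda=-\frac{g''}g=a\kappa^2+\frac{1-a}a\,s^2.
\end{gather*}

We have $0\leq b\leq24\beta$, and $b=0$ unless $\psi(x_0)>r_0$. The Lipschitz bound thus gives $b|p|^2\leq C\beta$, with $C$ independent of $\eta$ and of the test function. Fix $\beta$ so small that
$$
kb\leq\frac a2,\qquad b|p|^2\leq\frac\mu{8k}.
$$
Next fix $\eta$ so small that the constant in \eqref{psi} satisfies $C\eta\leq\frac12\mu\beta r_0^3$. By \eqref{psi} and the properties of $H$,
$$
\Ppk(B)\geq-\mu+\tfrac12\min\{\eta,\mu\beta r_0^3\}=:-\mu',\qquad\tfrac\mu2<\mu'<\mu.
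$$

Let $W\subset\R^m$ be a $k$-plane realizing $\Ppk(B)$, and let $p_W$ be the projection of $p$ on $W$. We apply Lemma \ref{algebra}, with $\mu'$ in place of $\mu$, to the restriction of the right side of \eqref{block} to $W\times\R$. Here
$$
\Theta=\Lambda+b|p_W|^2\leq\frac\mu{4k}+\frac{s^2}a.
$$
If $k\Theta>\mu'$, then $\frac\mu{4k}<\frac\Theta2$, and so $s^2\geq\frac a2\Theta\geq kb\Theta$. Thus the hypothesis of the lemma always holds, and $\Ppk(D^2\Phi)\geq-\mu'\Phi$ at $(x_0,t_0)$, as claimed.
\end{proof}

\end{document}
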